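\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand\Hrec[1]{\textsc{$#1$-Recolouring}}
\newcommand\Hreal[1]{\textsc{$#1$-Realizability}}
\newcommand\pk[1]{\widehat{#1}}

\title{Reconfiguring Graph Homomorphisms and the Local Helly Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a fixed graph $H$, the \Hrec{H} problem asks whether one homomorphism to $H$ can be turned into another by changing one colour at a time. We identify a local condition that separates easy targets from hard ones whenever the Lov\'asz complex of $H$ has no free face, in any dimension. Call $H$ locally Helly if, for every vertex $v$, the sets $N(v)\cap N(u)$ have the Helly property. We prove that a graph whose Lov\'asz complex has no free face is either locally Helly or has a PSPACE-complete recolouring problem. For every locally Helly graph, we decide in polynomial time whether there is a recolouring in a prescribed homotopy class, and we solve \Hrec{H} itself in polynomial time when the fundamental group is hyperbolic or virtually abelian. The resulting dichotomy contains the known theorems for cliques, $C_4$-free graphs, wheels and $K_{2,3}$-free quadrangulations of the sphere, and it extends the last of these to all closed surfaces, provided that every $4$-cycle bounds a face. We also prove PSPACE-completeness for every $K_{2,3}$-free graph whose Lov\'asz complex is not homotopy equivalent to a non-positively curved complex, and we classify the reflexive graphs whose clique complex has no free face.
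\end{abstract}
\maketitle

\section{Introduction}

Graphs are finite, simple and loop-free unless we say otherwise, and the target graph $H$ is always connected and has an edge. An \emph{$H$-colouring} of a graph $G$ is a map $V(G)\to V(H)$ which sends edges to edges. A \emph{reconfiguration sequence} is a sequence of $H$-colourings of $G$ in which consecutive terms differ at one vertex, and we say that its first term \emph{reconfigures} to its last. We study the problem \Hrec{H}, which belongs to PSPACE:
\begin{itemize}
\item[] \textbf{Instance:} Two $H$-colourings $f$ and $g$ of a graph $G$.
\item[] \textbf{Question:} Is there a reconfiguration sequence from $f$ to $g$?
\end{itemize}

The problem is solvable in polynomial time for $K_3$, by Cereceda, van den Heuvel and Johnson~\cite{3col}, and PSPACE-complete for larger cliques, by Bonsma and Cereceda~\cite{4col}. Brewster, McGuinness, Moore and Noel~\cite{circular} extended both results to circular cliques. Wrochna~\cite{Wrochna} gave a topological algorithm for all $C_4$-free graphs. Hardness was proved for odd wheels in~\cite{wheel}, and by Lee, Noel and Siggers~\cite{sphere} for all $K_{2,3}$-free quadrangulations of the sphere other than $C_4$. The latter authors suggested that the complexity is governed by a complex built from the complete bipartite subgraphs of $H$: it is easy when the complex is one-dimensional and hard when it is a sphere. This leaves the position of the dividing line unexplained. For instance, neither description applies to a quadrangulated torus.

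Our goal is to locate this line for all graphs whose complex has no boundary. For $S\subseteq V(H)$, let $S^\perp$ be the set of common neighbours of $S$, and call $S$ \emph{closed} if $S^{\perp\perp}=S$. The simplices of the \emph{Lov\'asz complex} of $H$ are the chains of closed sets other than $\emptyset$ and $V(H)$. It is homotopy equivalent to the neighbourhood complex~\cite{Lovasz}. A \emph{free face} of a simplicial complex is a non-empty, non-maximal simplex which lies in only one maximal simplex.

\begin{defn}
A graph $H$ is \emph{boundaryless} if its Lov\'asz complex has no free face. It is \emph{locally Helly} if, for each vertex $v$, every pairwise intersecting family of sets of the form $N(v)\cap N(u)$ has a common element.
\end{defn}

Being boundaryless restricts neither the dimension of the complex nor the homotopy type of its components. Examples include cliques, wheels other than $W_4$, and all $K_{2,3}$-free graphs of minimum degree at least two in which no edge lies in exactly one $4$-cycle; see Sections~\ref{surfSection} and~\ref{refSection}. Our main hardness result says that, in such a graph, a failure of the Helly property at a single vertex is enough.

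\begin{thm}
\label{hardThm}
If $H$ is boundaryless and not locally Helly, then \Hrec{H} is PSPACE-complete, even for bipartite instances.
\end{thm}

To state the converse, attach a disc to every $4$-cycle of $H$. Let $\Gamma(H)$ be the fundamental group of the resulting \emph{square complex}; homotopy of walks always refers to this complex. When a vertex $v$ changes colour from $a$ to $a'$ while a neighbour has colour $b$, we think of $v$ as walking along $aba'$. In this way, a reconfiguration sequence gives $v$ a \emph{trace}, which is a walk defined up to homotopy. Following Wrochna's notion of a realizable walk, let \Hreal{H} be the following problem. Given an instance $(G,f,g)$ with $G$ connected and having an edge, a vertex $v$, and a walk $W$ from $f(v)$ to $g(v)$, is there a reconfiguration sequence from $f$ to $g$ in which the trace of $v$ is homotopic to $W$?

\begin{thm}
\label{easyThm}
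Let $H$ be any locally Helly graph. Then \Hreal{H} is solvable in polynomial time. If $\Gamma(H)$ is hyperbolic or virtually abelian, then so is \Hrec{H}.
\end{thm}

A $C_4$-free graph is locally Helly and has a free group, so this contains the polynomial-time decision algorithm of~\cite{Wrochna}. Together, the two theorems and their proofs give the following classification.

\begin{cor}
\label{dichotomy}
Let $H$ be boundaryless.
\begin{enumerate}[(a)]
\item \Hreal{H} is solvable in polynomial time if $H$ is locally Helly, and is PSPACE-hard otherwise.
\item Suppose that $\Gamma(H)$ is hyperbolic or virtually abelian. Then \Hrec{H} is solvable in polynomial time if $H$ is locally Helly, and is PSPACE-complete otherwise.
\end{enumerate}
\end{cor}

Part (b) confirms, for these graphs, the dichotomy conjectured by M\"uhlenthaler, Siggers and Suzan~\cite{MSS}. It covers finite groups, free groups and all surface groups. Some group theory is unavoidable here, because \Hrec{H} for locally Helly $H$ is at least as hard as the conjugacy problem in a subgroup of $\Gamma(H)$ of index at most two (Remark~\ref{conjRem}). For surfaces, the criterion takes a simple form.

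\begin{cor}
\label{surfCor}
Let $H$ be a quadrangulation of a closed surface which has minimum degree at least three and in which every $4$-cycle bounds a face. If $H$ has a vertex of degree three, then \Hrec{H} is PSPACE-complete. Otherwise, it is solvable in polynomial time.
\end{cor}

Thus every surface of non-positive Euler characteristic is treated by the same rule as the sphere, and what causes hardness is a point of positive curvature. The hardness half of this corollary can also be extracted from the argument of~\cite{sphere}. In dimension two, we can drop the assumption that $H$ is boundaryless and still obtain a purely topological criterion.

\begin{thm}
\label{twoThm}
Suppose that the Lov\'asz complex of $H$ has dimension at most two, as it does if $H$ is $K_{2,3}$-free. Unless it is homotopy equivalent to a finite, non-positively curved, piecewise Euclidean complex of dimension at most two, \Hrec{H} is PSPACE-complete.
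\end{thm}

In particular, hardness follows whenever a component of such a complex has a fundamental group which is not a CAT(0) group, even if the complex is aspherical.

We turn to \emph{reflexive} graphs, which have a loop at every vertex. When $G$ and $H$ are reflexive, each step of a reconfiguration sequence must move a vertex to a colour adjacent to its old one. Lee, Noel and Siggers proved hardness for $K_4$-free triangulations of the sphere other than the triangle~\cite{sphere}, and gave a polynomial-time algorithm for triangle-free targets~\cite{triFree}. The next theorem closes the gap between these results for complexes without free faces. It applies, for example, to every flag triangulation of a closed manifold.

\begin{thm}
\label{refThm}
Let $H$ be a reflexive graph whose clique complex has no free face. For reflexive instances, \Hrec{H} is PSPACE-complete if $H$ contains a triangle, and is solvable in polynomial time otherwise.
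\end{thm}

We do not classify all graphs. Our results leave aside many graphs which are neither boundaryless nor locally Helly, as well as \Hrec{H} for locally Helly graphs with other groups.

Several ingredients have earlier sources. The use of frozen copies of the target, of a digraph of implications between Boolean signals, and of an Eulerian argument on that digraph comes from~\cite{sphere}. In higher dimensions this Eulerian argument is no longer enough, and the main new step is a second counting argument (Lemma~\ref{uniquePeak}). Lifting to the universal cover follows~\cite{Wrochna}, and our obstruction generalizes the tight cycles used there. The metric property in Lemma~\ref{coverLem} is that of the absolute retracts of bipartite graphs of Bandelt, D\"ahlmann and Sch\"utte~\cite{BDS}. We prove it by the level-by-level method of Chalopin, Chepoi, Hirai and Osajda~\cite{CCHO}; see Haettel~\cite{Haettel} for related results on posets.

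Section~\ref{overviewSection} describes the reduction and shows that Theorem~\ref{hardThm} follows from the existence of certain directed paths. In Section~\ref{gadgetSection} we find these paths and prove Theorem~\ref{twoThm}. Theorem~\ref{easyThm} is proved in Section~\ref{algSection}. Surfaces are treated in Section~\ref{surfSection} and reflexive graphs in Section~\ref{refSection}.

\section{Overview of the Hardness Reduction}
\label{overviewSection}

The closed sets of $H$ form a lattice $L$ under inclusion, with least element $0=\emptyset$ and greatest element $1=V(H)$. The map $S\mapsto S^\perp$ is an order-reversing involution of $L$, and $S^{\perp\perp}=1$ precisely when $S$ has no common neighbour. Let $P=L\setminus\{0,1\}$. We write $p\prec q$ if $q$ covers $p$, and call a chain \emph{saturated} if each of its elements covers the previous one.

A free face exists exactly when deleting one element from some maximal chain of $P$ leaves a chain with no other completion. So $H$ is boundaryless if and only if
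\begin{equation}
\label{noThree}
\text{whenever $p\prec q\prec r$ in $L$, some element other than $q$ lies strictly between $p$ and $r$.}
\end{equation}

We first replace colourings by order-preserving maps. A \emph{system} is a finite set $Q$ of variables with inequalities $x\leq y$ between them, which we close under reflexivity and transitivity. A \emph{solution} is a map $Q\to P$ satisfying the inequalities. Two solutions are \emph{linked} if they are joined by a sequence of solutions in which consecutive terms are comparable in the pointwise order.

\begin{lem}
\label{posetLem}
Deciding whether two solutions of a system are linked reduces in polynomial time to \Hrec{H} for bipartite instances.
\end{lem}

\begin{proof}
Let $G$ have vertex set $Q\times\{0,1\}$, with $(x,0)$ adjacent to $(y,1)$ whenever $x\leq y$. Say that $f$ \emph{represents} a solution $\varphi$ if $f(x,0)\in\varphi(x)$ and $f(x,1)\in\varphi(x)^\perp$ for all $x$. Every solution has a representative, and every representative is an $H$-colouring. We show that two solutions are linked if and only if their representatives reconfigure to one another.

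Suppose that $f$ and $g$ represent solutions $\varphi\leq\psi$. Give the vertices $(x,1)$ their colours under $g$, one at a time, and then do the same for the vertices $(x,0)$. Each intermediate map represents $\varphi$ or $\psi$, so $f$ reconfigures to $g$.

Conversely, for an $H$-colouring $f$ of $G$, let $\varphi_f(x)=\{f(z,0):z\leq x\}^{\perp\perp}$. This set is non-empty and is contained in $N(f(x,1))$, so $\varphi_f$ is a solution. If $f$ represents $\varphi$, then $\varphi_f\leq\varphi$. If $f$ and $g$ differ at one vertex, then either $\varphi_f=\varphi_g$, or $f$ and $g$ agree on all the vertices $(x,1)$, in which case $\varphi_f\vee\varphi_g$ is a solution. In both cases $\varphi_f$ and $\varphi_g$ are linked.
\end{proof}

Say that $P$ is \emph{stiff} if no element has exactly one upper cover in $P$ or exactly one lower cover in $P$. This follows from~\eqref{noThree}. It also holds if $H$ has no distinct vertices $u,v$ with $N(u)\subseteq N(v)$. Indeed, all singletons are then closed, so every larger closed set is the union of its lower covers, and $\perp$ gives the statement for upper covers.

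As observed by Stong~\cite{Stong}, the identity map of a stiff poset is comparable with no other order-preserving map $\varphi$. For if $\varphi\geq\mathrm{id}$ and $x$ is maximal with $\varphi(x)\neq x$, then $x$ has two upper covers $y,y'\in P$ and $\varphi(x)\leq y\wedge y'=x$, a contradiction. The case $\varphi\leq\mathrm{id}$ is dual. We may therefore use the elements of a stiff $P$ as \emph{constants}, by adding to the system a copy of $P$ which is mapped identically.

A \emph{step} is a pair $e=(p,q)$ of elements of $P$ with $p\prec q$. A \emph{signal of type $e$} is a variable $x$ constrained by $p\leq x\leq q$, so that it has just two possible values. The \emph{literals} $e^+$ and $e^-$ stand for the statements $x=q$ and $x=p$, and each is the \emph{negation} of the other.

\begin{defn}
Let $\Phi$ be the digraph on the literals with the following arcs.
\begin{enumerate}[(a)]
\item For steps $e=(p,q)$ and $e'=(p',q')$, write $e\nearrow e'$ if $p\leq p'$, $q\leq q'$ and $q\not\leq p'$. In this case there are arcs $e^+\to e'^+$ and $e'^-\to e^-$.
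\item Steps $e=(p,q)$ and $e'=(p,q')$ \emph{clash} if some $z\in P$ satisfies $z\vee q\neq1$, $z\vee q'\neq1$ and $z\vee q\vee q'=1$. In this case there is an arc $e^+\to e'^-$.
\item Dually, for steps $e=(p,q)$ and $e'=(p',q)$, there is an arc $e^-\to e'^+$ if some $z\in P$ satisfies $z\wedge p\neq0$, $z\wedge p'\neq0$ and $z\wedge p\wedge p'=0$.
\end{enumerate}
\end{defn}

Taking $z=p$ shows that $(p,q)$ and $(p,q')$ clash whenever $q\vee q'=1$. Reversing an arc of $\Phi$ and negating both of its ends gives another arc.

Each arc has a gadget which enforces exactly the corresponding implication between signals $x$ and $y$ of types $e$ and $e'$. In (a) it is the inequality $x\leq y$. In (b) it is an auxiliary variable which lies above $x$, $y$ and the constant $z$. In (c) it is an auxiliary variable below these three. The \emph{standard value} of an auxiliary variable is the join, or in (c) the meet, of the three values which bound it.

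\begin{defn}
A \emph{corner} is a triple of steps $e_i=(p,q_i)$, for $i=1,2,3$, such that $q_i\vee q_j\neq1$ for all $i,j$ and $q_1\vee q_2\vee q_3=1$. It is \emph{returning} if $\Phi$ has a directed path from $e_i^-$ to $e_i^+$ for each $i$.
\end{defn}

Any two steps of a corner clash. Also, an auxiliary variable above signals of types $e_1,e_2,e_3$ forbids only the pattern in which all three satisfy their positive literals. We call this the \emph{clause gadget}.

\begin{lem}
\label{cornerLem}
If $H$ is not locally Helly, then there is a corner.
\end{lem}

\begin{proof}
Take a minimal pairwise intersecting family $N(v)\cap N(u_i)$, for $1\leq i\leq m$, with no common element. Then $m\geq3$. Put $p=\{v,u_4,\dots,u_m\}^{\perp\perp}$ and $x_i=(p\cup\{u_i\})^{\perp\perp}$ for $i=1,2,3$. Then $p\in P$, each $x_i$ is above $p$, no two of the $x_i$ have join $1$, and all three do. Among all quadruples $(p;x_1,x_2,x_3)$ with these properties, choose one with $p$ maximal.

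We have $x_1\neq p$, so there is $q_1$ with $p\prec q_1\leq x_1$. If $q_1\vee x_2\vee x_3\neq1$, then $(q_1;x_1,q_1\vee x_2,q_1\vee x_3)$ contradicts the choice of $p$. So we may replace $x_1$ by $q_1$. Now treat $x_2$ and $x_3$ in the same way.
\end{proof}

The heart of the hardness proof is the following lemma, which is proved in the next section.

\begin{lem}
\label{returnLem}
If $H$ is boundaryless, then every corner is returning.
\end{lem}

Theorem~\ref{hardThm} and the hardness statements in Corollary~\ref{dichotomy} follow from Lemmas~\ref{cornerLem} and~\ref{returnLem} and the next lemma.

\begin{lem}
\label{gadgetLem}
If $P$ is stiff and has a returning corner, then \Hrec{H} is PSPACE-complete for bipartite instances, and \Hreal{H} is PSPACE-hard.
\end{lem}

\begin{proof}
Gopalan, Kolaitis, Maneva and Papadimitriou~\cite{GKMP} proved that it is PSPACE-complete to decide whether two satisfying assignments of a $3$-CNF formula are joined by single-variable flips through satisfying assignments. We reduce from this problem. We may assume that each clause has three terms, possibly repeated, and contains no variable together with its negation.

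Let $e_1,e_2,e_3$ be the corner. Since $e_i^+\to e_j^-$ for $i\neq j$, the six literals $e_i^\pm$ lie in one strong component of $\Phi$. For each variable $\xi$ of the formula, take a signal $x_\xi$ of type $e_1$, with $e_1^+$ meaning that $\xi$ is true. For each clause, take signals $y_1,y_2,y_3$ of types $e_1,e_2,e_3$ and join them by a clause gadget. Suppose that the $j$th term of the clause involves $\xi$. Choose a directed walk of positive, bounded length in $\Phi$, from the literal of $e_1$ which says that this term is false to $e_j^+$. Add a \emph{wire} from $x_\xi$ to $y_j$, consisting of a new signal for each internal literal of the walk and the gadget of each arc. A signal on the wire is \emph{on} if it satisfies its literal.

A false term forces its whole wire to be on, so every solution which fixes the constants encodes a satisfying assignment. Conversely, a satisfying assignment has a \emph{standard solution}, in which the wires of false terms are on, those of true terms are off, and the auxiliary variables have their standard values.

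Suppose that two satisfying assignments differ only at $\xi$. For each term which becomes false, switch on its wire, working backwards from $y_j$. Then change $x_\xi$. Finally, for each term which has become true, switch off its wire, working forwards. The implications hold throughout. So do the clause gadgets, because a clause involving $\xi$ has a term which is true in both assignments. Each time we change a signal, we reset the auxiliary variables to their standard values. These depend monotonically on the signals, so consecutive solutions are comparable. Hence the two standard solutions are linked.

For the converse, let $\varphi\leq\psi$ be solutions which fix the constants. Call variables $x$ and $y$ equivalent if $x\leq y\leq x$. We can pass from $\varphi$ to $\psi$ through solutions by changing one equivalence class at a time, from the top down. No two of the signals $x_\xi$ are equivalent: the auxiliary variables of the clause gadgets lie below no other variable, and once they are deleted the signals $x_\xi$ can take any combination of values. So linked solutions encode assignments which are joined by single-variable flips. Now Lemma~\ref{posetLem} proves the first statement.

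For the second, let $p$ be the common lower element of the corner, viewed as a constant, and let $v=(p,0)$ in the graph $G$ of Lemma~\ref{posetLem}. The components of $G$ which avoid $v$ come only from constants, and we discard them. Every colouring $h$ which can be reached from $f$ has $\varphi_h(p)=p$, and so $h(v)\in p$. For any $c\in p^\perp$, the trace of $v$ is therefore always homotopic to the walk $f(v)\,c\,g(v)$.
\end{proof}

\section{Gadgets for Boundaryless Graphs}
\label{gadgetSection}

In the first two subsections, we assume~\eqref{noThree}, and $R$ is a set of literals which no arc of $\Phi$ leaves. We use nothing about $L$ except that it is a finite lattice satisfying~\eqref{noThree}. Every statement therefore has a \emph{dual}, obtained by reversing the order and exchanging $+$ and $-$.

\subsection{Moving a Literal Along a Chain}

A \emph{state} is a pair $(C,\ell)$, where $C$ is a maximal chain of $P$ and $\ell$ is a literal of a step of $C$. We say that the state is \emph{in $R$} if $\ell\in R$.

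\begin{defn}
\label{transDef}
Let $(C,\ell)$ be a state. If $\ell=(p,q)^+$, let $r$ follow $q$ in $C\cup\{1\}$. If $\ell=(q,r)^-$, let $p$ precede $q$ in $C\cup\{0\}$. Put $M=\{q':p\prec q'\prec r\}$. Let $q'$ be any element of $M\setminus\{q\}$, or let $q'=q$ if $M=\{q\}$. There is a \emph{transition} from $(C,\ell)$ to $(C',\ell')$, where $C'$ is obtained from $C$ by replacing $q$ with $q'$, and
\[
\ell'=\begin{cases}
(q',r)^+&\text{if $\ell$ is positive and $r\neq1$, or $\ell$ is negative and $p=0$,}\\
(p,q')^-&\text{otherwise.}
\end{cases}
\]
\end{defn}

So a positive literal travels up the chain, turns round at the top, travels down as a negative literal, and turns round again at the bottom. Group the transitions according to the sign of $\ell$ and the chain $C\setminus\{q\}$. Each group is a regular bipartite graph of positive degree, with $|M|$ sources and $|M|$ targets. Every state is a source in exactly one group and a target in exactly one group.

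\begin{lem}
\label{transLem}
Every transition has either both ends or neither end in $R$.
\end{lem}

\begin{proof}
Transitions preserve $|C|$, and we use downward induction on this number. It is enough to show that no transition with the given value of $|C|$ leaves $R$. Indeed, regularity then implies that each group has at least as many targets in $R$ as sources in $R$, with equality only if none of its transitions enters $R$. Summing over the groups shows that equality always holds.

By duality, we may consider a transition with $\ell=(p,q)^+\in R$. If $q'\neq q$, then $\ell\to\ell'$ is an arc of $\Phi$ and we are done. So let $M=\{q\}$. By~\eqref{noThree}, there is a saturated chain from $p$ to $r$ which avoids $q$, and it has at least two internal elements. Substituting it into $C$ gives a longer maximal chain $C^*$, to which the induction hypothesis applies.

Suppose that $r\neq1$, and let $(m,r)$ be the last step of the substituted chain. Then $(p,q)\nearrow(m,r)$, so $(m,r)^+\in R$. Follow transitions backwards from $(C^*,(m,r)^+)$ until the literal has the form $(p,n)^+$. By induction, it is in $R$. Only elements strictly between $p$ and $r$ have been changed, so $n\leq r$ and $r$ does not cover $n$. Hence $n\neq q$ and $(p,n)\nearrow(q,r)$, which gives $\ell'=(q,r)^+\in R$.

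Suppose instead that $r=1$, and let $(p,n)$ be the first step of the substituted chain. Then $q\vee n=1$, so $(p,n)^-\in R$. Follow transitions backwards from $(C^*,(p,n)^-)$. The literal moves to the top of the chain, changes sign and moves down, until it has the form $(p,n')^+$. By induction, it is in $R$. Only elements strictly above $p$ have been changed, so $1$ does not cover $n'$. Hence $n'\neq q$ and $n'\vee q=1$, which gives $\ell'=(p,q)^-\in R$.
\end{proof}

\subsection{Rising and Falling Steps}

Assume now, in addition, that $R$ does not contain both literals of any step. Give each step $e$ one of three \emph{labels}: it is \emph{rising} if $e^+\in R$, \emph{falling} if $e^-\in R$, and \emph{neutral} otherwise. A saturated chain is rising or falling if all of its steps are. Two facts are immediate from the definition of $\Phi$. If $e$ is rising and $e\nearrow e'$, then $e'$ is rising. If $e$ is rising and clashes with $e'$, then $e'$ is falling.

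\begin{obs}
\label{perspObs}
Let $e=(a,a')$ be a step, and let $y\in P$ satisfy $a\leq y$ and $a'\not\leq y$.
\begin{enumerate}[(a)]
\item Every saturated chain in $P$ from $y$ to an element $t\geq a'$ has a step $e'$ with $e\nearrow e'$, namely the first step whose upper element is above $a'$.
\item We have $e\nearrow(m,y\vee a')$ for every step $(m,y\vee a')$ with $m\geq y$.
\end{enumerate}
\end{obs}

\begin{lem}
\label{labelLem}
Let $s\leq t$ be elements of $P$.
\begin{enumerate}[(a)]
\item Any rearrangement of the labels along a saturated chain from $s$ to $t$ occurs along another such chain. In particular, the label of any step in the interval $[s,t]$ also occurs on a step $(s,n)$ with $n\leq t$, and on a step $(m,t)$ with $m\geq s$.
\item If some saturated chain from $s$ to $t$ is rising, then every step in $[s,t]$ is rising. If some such chain has no rising step, then no step in $[s,t]$ is rising.
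\item If some step above $s$ is not neutral, then $s$ is the lower element of a rising step and of a falling step.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $p\prec q\prec r$ in $P$, and choose $q'$ as in Definition~\ref{transDef}. There are transitions taking $(p,q)^+$ to $(q',r)^+$ and $(q',r)^-$ to $(p,q)^-$. By Lemma~\ref{transLem}, the steps $(p,q)$ and $(q',r)$ have the same label. By symmetry, so do $(p,q')$ and $(q,r)$. Thus any two consecutive labels can be exchanged.

(b) By (a), for the first statement it is enough to consider a step $(m,t)$ with $m\geq s$. If $e$ is the first step of the rising chain whose upper element is not below $m$, then $e\nearrow(m,t)$, so $(m,t)$ is rising. For the second statement, it is enough to consider a step $(s,n)$ with $n\leq t$, and Observation~\ref{perspObs}(a) applies.

(c) Take a maximal element $b$ of $P$ above the given step. By (a), some step $(m,b)$ with $m\geq s$ is not neutral. For a suitable $b'$, there are transitions taking $(m,b)^+$ to $(m,b')^-$ and $(m,b')^+$ to $(m,b)^-$. So one of $(m,b)$ and $(m,b')$ is rising and the other is falling. Apply (a) again.
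\end{proof}

Call $t\in P$ a \emph{peak} if every step above $t$ is neutral, and a \emph{pit} if every step below $t$ is neutral. By Lemma~\ref{labelLem}(c), if we go up along rising steps for as long as possible, then we stop at a peak, and the same is true of falling steps. Dually, going down in either way leads to a pit.

\begin{lem}
\label{confLem}
From each $x\in P$, exactly one peak can be reached by going up along rising steps. Dually, exactly one pit can be reached by going down along falling steps.
\end{lem}

\begin{proof}
Let $(x,n)$ and $(x,n')$ be distinct rising steps. They do not clash, so $n\vee n'\neq1$. By Observation~\ref{perspObs}(b) and Lemma~\ref{labelLem}(a), all steps in $[n,n\vee n']$ and in $[n',n\vee n']$ are rising. The result follows by downward induction on $x$.
\end{proof}

The arcs of $\Phi$ say nothing directly about two falling steps with the same lower element. We control these by counting.

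\begin{lem}
\label{uniquePeak}
From each $u\in P$, exactly one peak $\pk u$ can be reached by going up along falling steps, and exactly one pit $\check u$ can be reached by going down along rising steps.
\end{lem}

\begin{proof}
Consider the triples $(s,u,t)$ in which $s$ is a pit, $t$ is a peak, there is a rising chain from $s$ to $u$, and there is a falling chain from $u$ to $t$. Every $u\in P$ is the middle term of a triple, so it is enough to show that there are at most $|P|$ triples.

Given a triple, Lemma~\ref{labelLem}(a) provides an element $x$ with a falling chain from $s$ to $x$ and a rising chain from $x$ to $t$. By Lemma~\ref{confLem}, $x$ determines $s$ and $t$. It remains to see that $s$ and $t$ determine $u$. Suppose that $(s,u,t)$ and $(s,u',t)$ are triples and $u\not\leq u'$. The rising chain from $s$ to $u$ has a step $(a,a')$ with $a\leq u'$ and $a'\not\leq u'$. By Observation~\ref{perspObs}(a), the falling chain from $u'$ to $t$ then contains a rising step, which is impossible. So $u\leq u'$, and $u=u'$ by symmetry.
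\end{proof}

\begin{lem}
\label{sameLabel}
If $e\nearrow e'$, then $e$ and $e'$ have the same label.
\end{lem}

\begin{proof}
By duality, it is enough to show that $e$ is rising if and only if $e'$ is. One direction is immediate. For the other, suppose that $e'=(m,r)$ is rising and $e=(p,n)$ is not.

Rearrange a saturated chain from $n$ to $r$ so that its rising steps come last. This gives $v\geq n$, a saturated chain from $p$ to $v$ with no rising step, and a rising chain from $v$ to $r$. Doing the same from $p$ to $m$ gives $v'$ with $p\leq v'\leq m$ and a rising chain from $v'$ to $r$.

By Lemma~\ref{uniquePeak}, $\check v=\check r=\check v'$. So the interval $[v\wedge v',v]$ is contained in both $[\check r,r]$ and $[p,v]$. By Lemma~\ref{labelLem}(b), all steps in the first of these are rising and no step in the second is. Hence $v\wedge v'=v$. This gives $n\leq v\leq v'\leq m$, contrary to $e\nearrow e'$.
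\end{proof}

\begin{lem}
\label{monoLem}
If the step $(y,z)$ is not rising, then $\pk y\leq\pk z$.
\end{lem}

\begin{proof}
If it is falling, then $\pk y=\pk z$. Otherwise it is neutral, and Lemma~\ref{labelLem}(a) gives a falling chain from $y$ to an element $t$ such that $(t,\pk z)$ is a neutral step. We claim that $t$ is a peak, so that $t=\pk y$. If not, there is a rising step $(t,n)$. It does not clash with $(t,\pk z)$, so $n\vee\pk z\neq1$. By Observation~\ref{perspObs}(a), there is a rising step above the peak $\pk z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{returnLem}]
Let $e_i=(p,q_i)$ form a corner, and suppose that $\Phi$ has no directed path from $e_1^-$ to $e_1^+$. Let $R$ be the set of literals which can be reached from $e_1^-$. If $R$ contained a literal $\ell$ and its negation, then reversing and negating the path to the latter would give a path from $\ell$ to $e_1^+$. So the results above apply, and $e_1$ is falling. The steps $e_2$ and $e_3$ clash, so we may assume that $e_3$ is not rising.

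By Observation~\ref{perspObs}(b) and Lemmas~\ref{labelLem}(a) and~\ref{sameLabel}, for $i=1,3$, every step in $[q_2,q_2\vee q_i]$ has the label of $e_i$. For $i=1$, this gives $q_1\leq\pk{q_2}$. For $i=3$, Lemma~\ref{monoLem} gives $\pk{q_2}\leq\pk{q_2\vee q_3}$. Hence the element $\pk{q_2\vee q_3}$ of $P$ lies above $q_1\vee q_2\vee q_3=1$, which is absurd.
\end{proof}

\subsection{Gadgets in Dimension Two}

We no longer assume~\eqref{noThree}.

\begin{proof}[Proof of Theorem~\ref{twoThm}]
In a chain of four elements of $P$, the third has at least three vertices and at least two common neighbours. So $K_{2,3}$-free graphs satisfy the hypothesis.

Suppose that $N(u)\subseteq N(v)$ for distinct vertices $u$ and $v$. Then $H-u$ is a retract of $H$, so its recolouring problem reduces to that of $H$. Deleting $u$ preserves the homotopy type of the neighbourhood complex. It does not increase the dimension of the Lov\'asz complex, because $S\mapsto S^{\perp\perp}$ embeds the poset of $H-u$ in that of $H$. We may therefore assume that $P$ is stiff.

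In the Lov\'asz complex, repeatedly delete an edge lying in exactly one triangle, together with that triangle. This yields a homotopy equivalent complex $K$ in which no edge lies in exactly one triangle. Make each triangle $a\prec q\prec b$ of $K$ a right isosceles triangle, with its right angle at $q$ and legs of length one. By hypothesis and the link condition~\cite[Chapter~II.5]{BH}, some vertex link has a cycle of length less than $2\pi$.

The links are bipartite graphs. At the middle vertex of a triangle their edges have length $\pi/2$, so the short cycle does not occur there. Applying $\perp$ if necessary, we may assume that it occurs at a minimal element $a$, where the edges have length $\pi/4$. It is not a $4$-cycle, since $L$ is a lattice. So it is a $6$-cycle $q_1b_{12}q_2b_{23}q_3b_{31}$, where $b_{ij}=b_{ji}=q_i\vee q_j$ is maximal in $P$. The steps $e_i=(a,q_i)$ form a corner.

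Consider only the states whose chain is a triangle of $K$. In Definition~\ref{transDef}, restrict $M$ to those $q'$ for which $C'$ is a triangle of $K$. Then $|M|\geq2$ always, so every transition follows an arc of $\Phi$. Let $R$ be the set of literals which can be reached from $e_1^-$. By the counting argument at the start of the proof of Lemma~\ref{transLem}, no transition enters or leaves $R$. For $\{i,j,k\}=\{1,2,3\}$, there are transitions
\[e_i^+\to(q_j,b_{ij})^+\to(q_j,b_{jk})^-\to e_k^-.\]
Thus $e_i^+\in R$ if and only if $e_k^-\in R$, whenever $i\neq k$. So $R$ contains $e_2^+$, then $e_3^-$, and then $e_1^+$. By symmetry the corner is returning, and Lemma~\ref{gadgetLem} applies.
\end{proof}

\section{Algorithms for Locally Helly Graphs}
\label{algSection}

In this section, $H$ is locally Helly. Let $X$ be the graph formed by the vertices and edges of the universal cover of its square complex, and let $\pi:X\to H$ be the covering map. The graph $X$ is bipartite and may be infinite. The group $\Gamma=\Gamma(H)$ acts freely on it, with quotient $H$. An element of $\Gamma$ is \emph{even} if it preserves the two sides of $X$. Let $d$ denote distance in $X$, and let $B(a,w)$ be the set of neighbours of $a$ which are closer than $a$ to $w$.

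\subsection{The Universal Cover}

\begin{lem}
\label{coverLem}
If $d(a,w)\geq2$, then the vertices of $B(a,w)$ have a common neighbour $a'$ with $d(a',w)=d(a,w)-2$.
\end{lem}

\begin{proof}
We build $X$ outwards from $w$. We construct graphs $X_n$ with levels $0,\dots,n$, given by distance from $w$, and with edges only between consecutive levels. They come with homomorphisms $\pi$ to $H$ and have the following properties.
\begin{enumerate}[(i)]
\item $\pi$ maps each $N(x)$ injectively into $N(\pi x)$, and onto it if $x$ is below level $n$.
\item If $x_0x_1x_2x_3$ is a walk and $\pi x_0$ is adjacent to $\pi x_3$, then $x_0$ is adjacent to $x_3$.
\item The lower neighbours of a vertex on level at least two have a common lower neighbour.
\end{enumerate}
Let $X_1$ be a star. Given $X_n$, call $(y,h)$ a \emph{vacancy} if $y$ is on level $n$ and $h\in N(\pi y)\setminus\pi(N(y))$. Write $(y,h)\approx(y',h)$ if both are vacancies and $y,y'$ have a common neighbour. By (ii), if $(y,h)$ is a vacancy, $y'$ is on level $n$ and shares a neighbour with $y$, and $\pi y'$ is adjacent to $h$, then $(y',h)$ is a vacancy too.

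We claim that the vertices $y_i$ with $(y_i,h)\approx(y,h)$ have a common neighbour. This is clear if $n=1$. Otherwise, let $c_i$ be a common neighbour of $y$ and $y_i$, and use (iii) to choose a common lower neighbour $z$ of all the $c_i$. The sets $N(\pi y)\cap N(\pi y_i)$ all contain $h$, and the $i$th of them meets $N(\pi y)\cap N(\pi z)$ in $\pi c_i$. As $H$ is locally Helly, all of these sets share a vertex $k$. Let $c$ be the neighbour of $z$ with $\pi c=k$. Applying (ii) to $y_ic_izc$ shows that $c$ is adjacent to every $y_i$, as claimed.

So $\approx$ is an equivalence relation. Its classes form level $n+1$: the class of $(y,h)$ is joined to $y$ and mapped to $h$. Properties (i) and (iii) for $X_{n+1}$ follow from the claim and from (i) for $X_n$.

To check (ii), note that if $x_1$ or $x_2$ is new, then it can be replaced by a common lower neighbour of its two neighbours on the walk. So we may assume that $x_1$ and $x_2$ are old, and that $x_0$ is the class of a vacancy $(x_1,h)$. If $x_3$ is on level $n$, then $(x_3,h)\approx(x_1,h)$, as required. Otherwise $x_3$ is on level $n-2$, so it has a neighbour $x$ with $\pi x=h$. Then (ii) for $X_n$ makes $x$ adjacent to $x_1$, which is impossible because $(x_1,h)$ is a vacancy.

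By (i) and (ii), the union of the $X_n$ is a covering of $H$ in which $4$-cycles lift to $4$-cycles. By (iii), every closed walk in it can be contracted across $4$-cycles, by repeatedly lowering a highest vertex or removing a backtrack. So the union is $X$, and (iii) is the lemma.
\end{proof}

\begin{lem}
\label{distLem}
Given a walk in $H$ which lifts to a walk from $w$ to $a$, we can compute $d(a,w)$ and $\pi(B(a,w))$ in polynomial time.
\end{lem}

\begin{proof}
Read the walk one edge at a time, and maintain the image in $H$ of a geodesic $w=w_0,\dots,w_n$ to the current vertex. Put $B_i=B(w_i,w)$, so that $B_1=\{w\}$. By Lemma~\ref{coverLem}, $B_{i+1}$ consists of the neighbours of $w_{i+1}$ which have a neighbour in $B_i$. Since $4$-cycles lift, the sets $\pi(B_i)$ satisfy the same recursion in $H$, so we can compute them. If the next vertex is not in $B_n$, append it. If it is in $B_n$, obtain a geodesic to it by choosing successive neighbours in $B_{n-1},\dots,B_1$.
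\end{proof}

\subsection{Recolouring in a Given Homotopy Class}

The components of $G$ can be treated separately, so let $G$ be connected with $n\geq2$ vertices. Let $T$ be its universal covering tree. An $H$-colouring $f$ lifts to a homomorphism $F:T\to X$, which is equivariant with respect to a homomorphism $\rho_F:\pi_1(G)\to\Gamma$. The other lifts are the maps $cF$ with $c\in\Gamma$, and $\rho_{cF}=c\rho_Fc^{-1}$.

Since $4$-cycles lift, recolouring a vertex $v$ of $G$ corresponds to a unique change of $F$ on the vertices of $T$ above $v$, and this change preserves $\rho_F$. So a reconfiguration sequence from $f$ to $g$ takes $F$ to some lift $F'$ of $g$, and we say that $F$ \emph{reconfigures} to $F'$. Prescribing the homotopy class of the trace of a vertex is the same as prescribing $F'$. Such an $F'$ is necessarily \emph{compatible} with $F$, meaning that $\rho_F=\rho_{F'}$ and that the distances $d(F(t),F'(t))$ are even. By Lemma~\ref{distLem}, compatibility can be tested in polynomial time, using one generator of $\pi_1(G)$ for each edge outside a spanning tree.

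For an infinite walk $\tau=t_0t_1\cdots$ in $T$ and a vertex $w$ of $X$, define
\[\beta_{F,\tau}(w)=\lim_{i\to\infty}\bigl(d(F(t_i),w)-i\bigr)\in\mathbb Z\cup\{-\infty\}.\]
The limit exists because the sequence is non-increasing. It is finite for all $w$ or for none. When it is finite, the image of $\tau$ is eventually a geodesic ray, and $\beta_{F,\tau}$ is $1$-Lipschitz. These functions are the only remaining obstruction.

\begin{thm}
\label{charThm}
Let $F$ and $F'$ be compatible. Then $F$ reconfigures to $F'$ if and only if $\beta_{F,\tau}=\beta_{F',\tau}$ for all $\tau$. This can be decided in time polynomial in $n$ and the length of a given walk from $F(t)$ to $F'(t)$, for any one $t$.
\end{thm}

\begin{proof}
Recolouring one vertex of $G$ never changes both $F(t_i)$ and $F(t_{i+1})$, so it does not change the limits. This proves necessity.

For a vertex $v$ of $G$ and a vertex $t$ of $T$ above it, define the \emph{cost} of $v$ to be the pair
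\[\bigl(d(F(t),F'(t)),\,-|B(F(t),F'(t))|\bigr),\]
ordered lexicographically. By compatibility, it does not depend on the choice of $t$. Suppose that the limits agree and $F\neq F'$. We show that some vertex can be recoloured so as to lower its cost.

Let $D\geq2$ be the maximum of $d(F(t),F'(t))$, attained at $t_0$, and put $w=F'(t_0)$. Extend $t_0$ to a walk $t_0t_1\cdots$ with $d(F(t_i),w)=D+i$, for as long as possible. If this produced an infinite walk $\tau$, then we would have $\beta_{F,\tau}(w)=D$ and $\beta_{F',\tau}(w)\leq0$. So it stops at some $t_i$. Put $a=F(t_i)$ and $z=F'(t_i)$. Then $F$ maps every neighbour of $t_i$ into $B(a,w)$. Since $d(a,z)\leq D$ and $d(z,w)\leq i$, both are equalities, and $B(a,z)\subseteq B(a,w)$.

Let $a'$ be given by Lemma~\ref{coverLem}. We may recolour the vertex of $G$ below $t_i$ so that $t_i$ moves to $a'$. As $a'$ is adjacent to all of $B(a,z)$, either $d(a',z)=D-2$, and the cost has dropped, or $d(a',z)=D$ and $B(a',z)\supseteq B(a,z)$.

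In the second case, choose a geodesic from $a'$ to $z$ which minimizes the sum of the distances from its vertices to $w$. By Lemma~\ref{coverLem}, the distance to $w$ has no local maximum at an internal vertex of this geodesic. Since $d(a',w)=D+i-2\geq d(z,w)$, its first edge must go towards $w$. Its second vertex is therefore at distance $D+i-3$ from $w$, so it lies in $B(a',z)$ but is not adjacent to $a$. Again the cost has dropped.

The algorithm keeps, for each vertex of $G$, the image in $H$ of a walk from $F(t)$ to $F'(t)$. It performs any recolouring which lowers the cost of the recoloured vertex, and this leaves the other costs unchanged. Costs are computed by Lemma~\ref{distLem}. If the given walk has length $m$, then each cost can drop only $O(m+n)$ times. By what we have shown, the algorithm ends at $F'$ if and only if the limits agree.
\end{proof}

\subsection{Finding the Homotopy Class}

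\begin{proof}[Proof of Theorem~\ref{easyThm}]
The first statement follows from Theorem~\ref{charThm}. For the second, fix a lift $F$ of $f$. It is enough to produce, in polynomial time, a list of lifts of $g$ such that, if $f$ reconfigures to $g$, then $F$ reconfigures to some member of the list.

Suppose first that $\Gamma$ is hyperbolic. Then so is $X$. Choose $\delta$ such that, in any geodesic quadrilateral, every vertex of one side is within distance $\delta$ of a vertex of another side. Buckley and Holt~\cite[Theorems~1 and~2]{BuckleyHolt} give polynomial-time algorithms, for any fixed hyperbolic group, which find an element conjugating one finite list of elements to another if there is one, and which find generators for the centralizer of a finite list. With these we can find a lift of $g$ compatible with $F$ if there is one, using a generator of the centralizer to correct the parity when necessary. Put this lift on the list. Also include all compatible lifts $F'$ with $d(F(t),F'(t))\leq2\delta$ for some $t$. There are $O(n)$ of these.

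Suppose that $F$ reconfigures to $F'$. If all the functions $\beta_{F,\tau}$ equal $-\infty$, then the same holds for $F'$, and hence for every lift of $g$. By Theorem~\ref{charThm}, the first member of the list works. Otherwise, choose $\tau$ for which $\beta=\beta_{F,\tau}=\beta_{F',\tau}$ is finite. After deleting an initial segment of $\tau$, we may assume that $x_i=F(t_i)$ and $y_i=F'(t_i)$ form geodesic rays. As $d(x_i,y_i)$ is bounded, some $x_i$ is within distance $\delta$ of some $y_j$. Now $\beta(x_i)=-i$ and $\beta(y_j)=-j$, so $|i-j|\leq\delta$. Thus $d(x_i,y_i)\leq2\delta$, and $F'$ is on the list.

Suppose next that $\Gamma$ is virtually abelian. Fix a normal subgroup $A\cong\mathbb Z^r$ of finite index consisting of even elements. Call a geodesic ray $(x_i)$ \emph{recurrent} if each directed edge of the finite graph $X/A$ which it uses is used infinitely often. We claim that the function $\lim_i(d(x_i,\cdot)-i)$ of a recurrent ray depends only on $x_0$ and the set $E$ of directed edges used; compare~\cite{Develin}.

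Let $(x_i)$ and $(x'_i)$ be two rays with the same data, and fix $i$. For large $j$, the walk $x'_0\cdots x'_j$ uses each edge of $E$ more often than $x_0\cdots x_i$ does. The surplus edges form a connected multigraph with an Euler trail from the image of $x_i$ to the image of $x'_j$. As $A$ is abelian, the end of a lifted walk is determined by its start and the number of times it uses each directed edge. So the trail lifts to a walk of length $j-i$ from $x_i$ to $x'_j$. Hence $d(x'_j,w)-j\leq d(x_i,w)-i$ for all $w$, and the claim follows by symmetry. Consequently, there are finitely many functions $\beta_1,\dots,\beta_k$ such that the function of each recurrent ray is $s\beta_j$ for some $j$ and some $s\in A$ which moves a fixed base vertex to within a bounded distance of $x_0$.

Let $T_0\subseteq T$ be a lift of a spanning tree of $G$. Choose $F$ to map $T_0$ to within distance $O(n)$ of the base vertex. If $f$ reconfigures to $g$, then there is a lift $F'$ of $g$ with the same property for which the set
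\[S=\{a\in A: F\text{ reconfigures to }aF'\}\]
is non-empty. By Theorem~\ref{charThm}, $S$ is defined by two kinds of condition.

First, each of our generators $\gamma$ of $\pi_1(G)$ must satisfy $a\rho_{F'}(\gamma)a^{-1}=\rho_F(\gamma)$. This is a linear equation in $a\in\mathbb Z^r$. Its matrix comes from a fixed finite set, and its right-hand side has norm $O(n)$.

Second, $\beta_{F,\tau}=a\beta_{F',\tau}$ must hold for all $\tau$. Since $S\neq\emptyset$, this is automatic when the limits are infinite. Otherwise, deleting an initial segment of $\tau$ and translating it by $\pi_1(G)$, we may assume that $\tau$ starts in $T_0$ and that both of its images are recurrent geodesic rays. The condition then reads $s\beta_j=as'\beta_{j'}$, where $s,s'\in A$ have norm $O(n)$. It says that $s^{-1}as'$ lies in a coset of the stabilizer of $\beta_{j'}$ in $A$ which depends only on $j$ and $j'$.

Each condition therefore places $a$ in a coset which has an element of norm $O(n)$, of a subgroup from a fixed finite list. Since $S\neq\emptyset$, only one coset of each subgroup occurs. So $S$ is described by an integer linear system with one of finitely many matrices and a right-hand side of norm $O(n)$, and thus has an element of norm $O(n)$. It is now enough to list the $O(n^r)$ lifts of $g$ which map $T_0$ to within distance $O(n)$ of the base vertex.
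\end{proof}

\begin{rem}
\label{conjRem}
For every locally Helly graph $H$, the conjugacy problem in the group of even elements of $\Gamma(H)$ reduces to \Hrec{H}. Represent the two elements by closed walks, and pad them to the same length so that each contains a backtrack. These are two $H$-colourings of an even cycle for which all the limits are $-\infty$. By Theorem~\ref{charThm}, one reconfigures to the other if and only if the elements are conjugate by an even element.
\end{rem}

\section{Quadrangulations of Surfaces}
\label{surfSection}

We first check that the graphs in question are boundaryless.

\begin{lem}
\label{k23Lem}
Let $H$ be $K_{2,3}$-free with minimum degree at least two. If no edge lies in exactly one $4$-cycle, then $H$ is boundaryless.
\end{lem}

\begin{proof}
If $N(u)\subseteq N(v)$ for distinct $u$ and $v$, then $u$ has degree two and each edge at $u$ lies in exactly one $4$-cycle. So there is no such pair, and $P$ is stiff. This gives~\eqref{noThree} when $p=0$ or $r=1$. If $p\prec q\prec r$ in $P$, then $K_{2,3}$-freeness forces $p=\{a\}$ and $r=N(b)$ for some edge $ab$. The elements strictly between $p$ and $r$ are the pairs $\{a,a'\}$ for which there is a $4$-cycle $aba'b'$, one for each such cycle. So there are at least two.
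\end{proof}

\begin{proof}[Proof of Corollary~\ref{surfCor}]
In a copy of $K_{2,3}$, all three $4$-cycles would bound faces, and so the three vertices on the larger side would have degree two in $H$. Thus $H$ is $K_{2,3}$-free. Every edge lies in two $4$-cycles, so $H$ is boundaryless. The square complex is the surface itself, and its group is hyperbolic or virtually abelian.

For $u\neq v$, the sets $N(v)\cap N(u)$ with more than one element are exactly the pairs of consecutive neighbours of $v$. So the Helly property fails at $v$ if and only if $v$ has degree three. Now apply Corollary~\ref{dichotomy}.
\end{proof}

\begin{rem}
Lemma~\ref{k23Lem} does not require $4$-cycles to bound faces, so Theorem~\ref{hardThm} also applies to every $K_{2,3}$-free quadrangulation of the sphere other than $C_4$. Moreover, the lattice of closed sets of the join of two graphs is the product of their lattices, and products preserve~\eqref{noThree}. Hence cliques and the wheels $W_k$ with $k\neq4$ are boundaryless. Cliques on at least four vertices and these wheels are easily seen not to be locally Helly, which recovers the corresponding results of~\cite{4col,wheel,sphere}.
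\end{rem}

\section{Reflexive Graphs}
\label{refSection}

For a simplicial complex $\Delta$, let $I(\Delta)$ be the bipartite graph which joins each vertex to the maximal simplices containing it.

\begin{lem}
\label{incLem}
Let $\Delta$ be a finite connected simplicial complex with no free face. Then $I(\Delta)$ is boundaryless. If $\Delta$ has dimension at least two, then $I(\Delta)$ is not locally Helly.
\end{lem}

\begin{proof}
Let $\sigma$ be a non-empty simplex, let $K$ be a maximal simplex containing it, and let $v\in K\setminus\sigma$. Then $K\setminus\{v\}$ lies in another maximal simplex, which omits $v$. So $\sigma$ is an intersection of maximal simplices. It follows that $P$ is the disjoint union of the poset of non-empty simplices of $\Delta$ and its dual. Intervals below a simplex are Boolean, and every non-maximal simplex lies in at least two maximal ones. Together with $\perp$, this gives~\eqref{noThree}.

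Now let $K$ be a maximal simplex containing distinct vertices $x,y,z$. The maximal simplices containing at least two of these vertices meet $K$ in pairwise intersecting sets. Their intersection is $\{x,y\}\cap\{y,z\}\cap\{z,x\}=\emptyset$, so the Helly property fails at $K$.
\end{proof}

Every finite connected complex collapses to one with no free face. So the proof also shows that every finite connected homotopy type occurs as a component of the Lov\'asz complex of a boundaryless graph.

\begin{proof}[Proof of Theorem~\ref{refThm}]
The triangle-free case is the theorem of~\cite{triFree}. Suppose that $H$ has a triangle, and let $\Delta$ be its clique complex. By Lemma~\ref{incLem} and Theorem~\ref{hardThm}, \Hrec{I(\Delta)} is PSPACE-complete. We transfer this to $H$ by a version of the correspondence in~\cite{MSS}.

Let $(G,f,g)$ be an instance of \Hrec{I(\Delta)}. We may assume that $G$ is connected and has an edge, and that $f$ and $g$ map the same side $U$ of $G$ into $V(H)$, since otherwise the answer is no. Let $G^\circ$ be the reflexive graph on $U$ in which two vertices are adjacent if they have a common neighbour in $G$. A reconfiguration sequence for $G$ restricts to one for $G^\circ$, because the old and new colours of a vertex of $U$ lie in a common clique.

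Conversely, suppose that a step for $G^\circ$ moves $x$ to the colour $a$. For each neighbour $y$ of $x$ in $G$, the current colours of $N(y)$ together with $a$ form a clique. Recolour each such $y$ with a maximal clique containing these colours, and then recolour $x$. Once the colouring agrees with $g$ on $U$, give the remaining vertices their colours under $g$. So $f$ reconfigures to $g$ if and only if their restrictions to $G^\circ$ do.
\end{proof}

\end{document}
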